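\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting zeros without evaluating zeta]{Counting Zeros of the Riemann Zeta Function without Evaluating It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(t)$ count the non-trivial zeros of $\zeta(s)$ up to height $t$. On the Riemann hypothesis, we give an algorithm that uses $O(t^{7/24+\eps})$ operations, never returns a wrong value, and returns the exact value of $N(t)$ for a positive proportion of heights $t$. This is less than the cost $t^{4/13+\eps}$ of Hiary's method for a single value of $\zeta(\frac12+it)$. If large gaps between zeros are about as frequent as random matrix theory predicts, then $7/24$ can be replaced by any positive number.
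\end{abstract}

\maketitle

\section{Introduction}

For $t>0$, let $N(t)$ be the number of zeros $\beta+i\gamma$ of the Riemann zeta function with $0<\beta<1$ and $0<\gamma\le t$, counted with multiplicity. Write
\[
N(t)=\frac{\vartheta(t)}{\pi}+1+S(t),\qquad
\vartheta(t)=\Im\log\Gamma\Big(\frac14+\frac{it}2\Big)-\frac t2\log\pi .
\]
Hasanalizade, Shen and Wong \cite{HSW} proved that $|S(t)|\le 0.1038\log t+0.2573\log\log t+8.3675$ for $t\ge e$; see \cite{BW} for later work. A proof of the Riemann hypothesis (RH) has recently been announced (see \cite{RH,Pi}), and RH gives $|S(t)|\le(\frac14+o(1))\log t/\log\log t$ \cite{CCM}.

No bound of this kind determines $N(t)$, because $S(t)$ is unbounded \cite{Se}. Exact values are found by evaluating $\zeta(s)$ near $\frac12+it$ and then applying the argument principle or Turing's method \cite{Tu}. Such a count costs at least one evaluation of $\zeta$. Table \ref{history} lists the exponents $\theta$ for which this cost is $t^{\theta+\eps}$, together with our results.

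\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
 & $\theta$ & Heights & Hypotheses\\
\hline
Riemann--Siegel formula & $1/2$ & all & none\\
\hline
Sch\"onhage \cite{Sc} & $3/8$ & all & none\\
\hline
Heath-Brown (see \cite{Hi}) & $1/3$ & all & none\\
\hline
Hiary \cite{Hi} & $4/13=0.307\ldots$ & all & none\\
\hline
Theorem \ref{main} & $7/24=0.291\ldots$ & positive proportion & RH\\
\hline
Theorem \ref{gaps} & $0$ & positive proportion & RH and \eqref{G}\\
\hline
\end{tabular}
\medskip
\caption{Cost of one value of $\zeta$ (first four rows) and of an exact count (last two rows)}\label{history}
\end{table}

We show that the zeros can often be counted exactly at less than the cost of any of these evaluations. We assume RH throughout, and we use nothing from its announced proof. An operation is an arithmetic step on numbers of $O(\log t)$ bits or a memory access. Only $O(\log t)$ binary digits of the input $t$ are read.

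\begin{theorem}\label{main}
Assume RH. There are a constant $c>0$ and a deterministic algorithm with the following properties.
\begin{enumerate}
\item On input $t\ge2$ it stops after $O_\eps(t^{7/24+\eps})$ operations, for every $\eps>0$.
\item It either returns the integer $N(t)$ or declines to answer.
\item For every sufficiently large power of two $T$, it returns $N(t)$ on a subset of $[T,2T)$ of measure at least $cT$.
\end{enumerate}
\end{theorem}

Trying random heights gives the following.

\begin{corollary}\label{vegas}
Assume RH. Given a large power of two $T$, one can find a rational $t\in[T,2T)$ and the exact value of $N(t)$ in an expected number $O_\eps(T^{7/24+\eps})$ of operations.
\end{corollary}

How far the method can go depends on large gaps between zeros. Let $p(\lambda)$ be the lower density of the set of $t$ such that $|\gamma-t|\ge2\pi\lambda/\log t$ for every ordinate $\gamma$. The GUE conjecture, with Widom's theorem \cite{Wi}, predicts that $\log(1/p(\lambda))\sim\pi^2\lambda^2/2$. We need only
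\begin{equation}\label{G}
\liminf_{\lambda\to\infty}\frac{\log(1/p(\lambda))}{\lambda^2\log\lambda}=0 .
\end{equation}
Our algorithm is the case $\alpha=3/8$ of a test, given in Definition \ref{test}, that uses only the primes up to $t^\alpha$.

\begin{theorem}\label{gaps}
Assume RH. If \eqref{G} holds, then for every $0<\alpha<1$ the test with exponent $\alpha$ returns $N(t)$ on a set of positive lower density. It never returns a wrong value, and it uses $O_\eps(t^{\alpha+\eps})$ operations.

Conversely, if for every $\alpha$ the test returns a value on a set of positive lower density, then $p(\lambda)>0$ for every $\lambda$.
\end{theorem}

These results fall short of a faster count at every height. The proportions are presumably small, and we have not computed them. We also do not improve the upper bound for $S(t)$. The converse shows that one cannot remove \eqref{G} from Theorem \ref{gaps} without proving that normalised gaps between zeros are unbounded, which is an open problem.

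The proofs draw on several sources. Approximating $S(t)$ by a sum over primes goes back to Selberg \cite{Se}. Extremal functions of exponential type \cite{Va} were applied to $S(t)$ in \cite{GG,CCM}, where the prime sums are bounded trivially. We compute these sums instead, and look for heights at which the upper and lower bounds enclose only one integer. The closest idea we know is that of Booker, Hiary and Keating \cite{BHK}, who search for twists with a large central gap in order to bound a conductor by a short prime sum.

To find good heights we use the weights of Montgomery and Odlyzko \cite{MO}, as refined in \cite{CGG,BMN}, with the small primes removed. Tabulating exponential sums by the fast Fourier transform is taken from \cite{Sc,Hi}. We shrink the table by cutting the sum where the second derivative of the phase meets a lattice.

\section{The explicit formula and the gamma factor}

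Put $e(x)=e^{2\pi ix}$ and $\hat h(u)=\int_{\mathbb R}h(x)e(-ux)\,dx$. Sums over $\gamma$ include ordinates of both signs. Suppose that $h$ is holomorphic and $O((1+|z|)^{-2})$ in a strip $|\Im z|\le1$. The Guinand--Weil formula (see \cite[Lemma 1]{GG}) states that
\begin{equation}\label{GW}
\begin{split}
\sum_\gamma h(\gamma)={}&h\Big(\frac i2\Big)+h\Big(-\frac i2\Big)+\frac1\pi\int_{\mathbb R}h(v)\vartheta'(v)\,dv\\
&-\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\Big(\hat h\Big(\frac{\log n}{2\pi}\Big)+\hat h\Big(-\frac{\log n}{2\pi}\Big)\Big).
\end{split}
\end{equation}
Let $t\ge2$. By Stirling's formula, $\vartheta'(t+v)-\frac12\log\frac t{2\pi}$ is $O((1+|v|)/t)$ for $|v|\le t/2$, and it is $O(\log(2+|v|))$ otherwise. Hence
\begin{equation}\label{gamma}
\int_{\mathbb R}\Big|\vartheta'(t+v)-\frac12\log\frac t{2\pi}\Big|\frac{dv}{1+v^2}\ll\frac{\log t}t .
\end{equation}
For $X\ge2$ we write
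\[
\Delta=\frac{\log X}{2\pi},\qquad u_n=\frac{\log n}{\log X}.
\]

\begin{lemma}\label{local}
Let $h$ be entire, with $h(z)\ll e^{4\pi|\Im z|}(1+|z|)^{-2}$. For $t\ge2$ and $2\le X\le2t$,
\[
\sum_\gamma h(\Delta(\gamma-t))=\frac1{\log X}\Big(\hat h(0)\log\frac t{2\pi}
-\sum_n\frac{\Lambda(n)}{\sqrt n}\big(\hat h(u_n)n^{-it}+\hat h(-u_n)n^{it}\big)\Big)+O_h\Big(\frac{\log t}t\Big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{GW} to $h(\Delta(z-t))$. The values at $\pm i/2$ are $O(X/t^2)$, and \eqref{gamma} deals with the integral.
\end{proof}

\section{The Beurling--Vaaler inequality and the test}

Let
\[
K(z)=\Big(\frac{\sin\pi z}{\pi z}\Big)^2,\qquad
H(z)=\Big(\frac{\sin\pi z}{\pi}\Big)^2\Big(\sum_{m\ne0}\frac{\sgn m}{(z-m)^2}+\frac2z\Big).
\]
Then $\hat K(u)=(1-|u|)_+$, where $x_+=\max(x,0)$, and $H$ is odd and entire. By \cite[Theorem 6]{Va}, the function $H'/2$ is integrable. Its Fourier transform vanishes for $|u|\ge1$ and equals $V(|u|)$ for $0<|u|<1$, where
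\[
V(u)=\pi u(1-u)\cot\pi u+u .
\]
Since $\sum_{m\in\mathbb Z}(z-m)^{-2}=(\pi/\sin\pi z)^2$, we have
\begin{equation}\label{1-H}
1-H(z)=K(z)\Big(1-2z+2z^2\sum_{m\ge1}\frac1{(z+m)^2}\Big).
\end{equation}
For $x>0$, convexity gives $\frac1x-\frac1{2x^2}\le\sum_{m\ge1}(x+m)^{-2}\le(x+\frac12)^{-1}$. Therefore
\begin{equation}\label{vaaler}
|\sgn x-H(x)|\le\frac{K(x)}{1+2|x|}\qquad(x\in\mathbb R).
\end{equation}
Comparing the sum in \eqref{1-H} with an integral also shows that
\begin{equation}\label{Hcomplex}
1-H(z)\ll e^{2\pi|\Im z|}(\Re z)^{-2}\qquad(\Re z\ge1).
\end{equation}
Define
\begin{align*}
A_X(t)&=\frac{\vartheta(t)}\pi+1-\frac1\pi\sum_{2\le n<X}\frac{\Lambda(n)}{\sqrt n\log n}V(u_n)\sin(t\log n),\\
W_X(t)&=\frac1{\log X}\Big(\log\frac t{2\pi}-2\sum_{2\le n<X}\frac{\Lambda(n)}{\sqrt n}(1-u_n)\cos(t\log n)\Big).
\end{align*}
By Lemma \ref{local},
\begin{equation}\label{W}
W_X(t)=\sum_\gamma K(\Delta(\gamma-t))+O\Big(\frac{\log t}t\Big).
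\end{equation}

\begin{proposition}\label{sandwich}
If $t\ge10$ is not an ordinate and $2\le X\le t$, then
\begin{equation}\label{A}
|N(t)-A_X(t)|\le\frac12\sum_\gamma\frac{K(\Delta(\gamma-t))}{1+2\Delta|\gamma-t|}+O\Big(\frac{\log t}t\Big).
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{GW} to $h(z)=\frac12H(\Delta(t-z))+\frac12H(\Delta(t+z))$, which is admissible by \eqref{Hcomplex}. On the real line, $h$ is the convolution of the indicator function of $[-t,t]$ with $\frac12\Delta H'(\Delta v)$. Thus for $2\le n<X$,
\[
\hat h\Big(\pm\frac{\log n}{2\pi}\Big)=\frac{2\sin(t\log n)}{\log n}V(u_n),
\]
and these values vanish for $n\ge X$. The ordinates are symmetric about $0$, so
\[
\sum_\gamma h(\gamma)=2N(t)+\sum_\gamma(H-\sgn)(\Delta(t-\gamma)).
\]
By \eqref{Hcomplex}, $h(\pm i/2)=1+O(1/t)$. Since $\vartheta'$ is even,
\[
\int_{\mathbb R}h(v)\vartheta'(v)\,dv=2\vartheta(t)+\int_{\mathbb R}(H-\sgn)(\Delta v)\,\vartheta'(t-v)\,dv .
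\]
The last integral is $O(t^{-1}\log t)$ by \eqref{gamma} and \eqref{vaaler}, because $H-\sgn$ is odd. Altogether,
\[
N(t)-A_X(t)=\frac12\sum_\gamma(\sgn-H)(\Delta(t-\gamma))+O\Big(\frac{\log t}t\Big),
\]
and \eqref{vaaler} gives the claim.
\end{proof}

The implied constants in \eqref{W} and \eqref{A} are absolute and effective. Fix $t_0\ge10$ such that both error terms are smaller than $10^{-4}$ for $t\ge t_0$.

\begin{defn}[The test with exponent $\alpha$]\label{test}
Let $0<\alpha<1$. Given $t$, let $T$ be the power of two with $T\le t<2T$, and put $X=T^\alpha$. Decline if $t<t_0$ or $X<2$. Otherwise compute numbers $\tilde A$ and $\tilde W$ within $10^{-4}$ of $A_X(t)$ and $W_X(t)$. If exactly one integer $n$ satisfies
\begin{equation}\label{window}
|n-\tilde A|\le\tfrac12\tilde W+10^{-3},
\end{equation}
return it. If not, decline.
\end{defn}

To decide when the test returns a value, we use the function
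\begin{equation}\label{phi}
\phi(x)=K(x)\Big(2-\frac14\sin^2\pi x-\frac25\big(1-K(x)\big)\Big)=\frac{27}{20}K(x)+\frac14K(2x)+\frac25K(x)^2 .
\end{equation}
Its Fourier transform is even, and for $u\ge0$ it is
\begin{equation}\label{phihat}
\hat\phi(u)=\frac{27}{20}(1-u)_++\frac1{16}(2-u)_++\frac1{15}\big((2-u)_+^3-4(1-u)_+^3\big).
\end{equation}

\begin{lemma}\label{majorant}
For all real $x$ we have $K(x)\big(1+\frac1{1+2|x|}\big)\le\phi(x)\le2K(x)$.
\end{lemma}

\begin{proof}
The upper bound is clear. For the lower bound we must show that
\[
G(x)=\frac{2x}{1+2x}-\frac14\sin^2\pi x-\frac25\big(1-K(x)\big)\ge0\qquad(x\ge0).
\]
This holds for $x\ge1$, since $\frac23>\frac14+\frac25$. We have $G(0)=0$, and the following values are rounded down.
\[
\begin{array}{c|cccccccccc}
x&.1&.2&.3&.4&.5&.6&.7&.8&.9&1\\ \hline
G(x)&.129&.149&.106&.047&.012&.021&.073&.150&.223&.266
\end{array}
\]
Also $|K''|\le4\pi^2\int u^2\hat K(u)\,du=2\pi^2/3$, so $G''\le\frac12\pi^2+\frac4{15}\pi^2<8$. Between consecutive grid points $a$ and $b$, the function $G$ is therefore at least its linear interpolant minus $4(x-a)(b-x)$. On $[0.1,1]$ this gives $G\ge0.012-0.01$. On $[0,0.1]$ it gives $G(x)\ge1.29x-0.4x$.
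\end{proof}

From now on we write
\[
L=\log T,\qquad x_\gamma=\frac{(\gamma-t)L}{2\pi},\qquad \Phi(t)=\sum_\gamma\phi(\alpha x_\gamma).
\]
Thus $\Delta(\gamma-t)=\alpha x_\gamma$ when $X=T^\alpha$.

\begin{proposition}\label{criterion}
Any value returned by the test equals $N(t)$. If $t$ is large and is not an ordinate, and if $\Phi(t)\le1.99$, then the test returns a value.
\end{proposition}

\begin{proof}
By \eqref{W} and \eqref{A}, we have $|N(t)-A_X(t)|\le\frac12W_X(t)+2\cdot10^{-4}$ for $t\ge t_0$. This extends to ordinates by continuity from the right. Hence $N(t)$ always satisfies \eqref{window}, which proves the first claim.

If $\Phi(t)\le1.99$, then \eqref{W}, \eqref{A} and Lemma \ref{majorant} give
\[
\tfrac12W_X(t)+|N(t)-A_X(t)|\le0.995+2\cdot10^{-4}.
\]
Every integer $n\ne N(t)$ then has $|n-A_X(t)|\ge\frac12W_X(t)+0.004$, so it fails \eqref{window}.
\end{proof}

\section{Heights at which the test succeeds}

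\subsection{Bounding the local density of zeros}

For an integer $k\ge1$, put
\[
U_k(t)=\sum_\gamma\Big(\frac12+\frac{|x_\gamma|}k\Big)^{-2}.
\]

\begin{lemma}\label{moments}
There is an absolute constant $C$ such that, for each $k\ge1$ and all $T\ge T_0(k)$,
\[
\int_{T/2}^{3T}\big(U_k(t)-2\pi^2k\big)_+^{2k}\,dt\le(Ck)^kT .
\]
In particular, the set of $t\in[T,2T]$ with $U_k(t)>30k$ has measure at most $(C/k)^kT$.
\end{lemma}

\begin{proof}
Let $Y=T^{1/k}$. Since $\sin^2\pi x+\cos^2\pi x=1$, we have $K(x)+K(x-\frac12)\ge\pi^{-2}(\frac12+|x|)^{-2}$. So by \eqref{W},
\[
U_k(t)\le\pi^2\big(W_Y(t)+W_Y(t+\pi/\log Y)\big)+o(1).
\]
The higher prime powers contribute $O(1)$ to $W_Y$. Thus, for $T/2\le t\le4T$,
\[
W_Y(t)=k-2\Re\sum_{p<Y}b_p\,p^{-1/2-it}+O(1),\qquad 0\le b_p\le\frac{\log p}{\log Y}.
\]
The $k$-th power of the prime sum is a Dirichlet polynomial of length at most $T$. By the mean value theorem for Dirichlet polynomials,
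\[
\int_0^{4T}\Big|\sum_{p<Y}b_p\,p^{-1/2-it}\Big|^{2k}dt\ll T\,k!\Big(\sum_{p<Y}\frac{b_p^2}p\Big)^k .
\]
The last sum is $O(1)$, which proves the first claim. The second follows from Markov's inequality.
\end{proof}

\subsection{Constructing the weight}\label{weight}

In this subsection and the next, $\alpha=3/8$. Let $w:\mathbb R\to[0,1]$ be smooth with compact support in $(0,1)$. Let $F:\mathbb R\to\mathbb R$ be smooth with compact support in $(-1,1)$. Implied constants may depend on both. With $v_n=(\log n)/L$, define
\[
R(t)=\sum_n\frac{a(n)}{n^{1/2+it}},\qquad
a(n)=F(v_n)\prod_{p^j\|n}\frac{\big(\sqrt8\,w(v_p)\big)^j}{j!}.
\]
There is a $\delta>0$ such that $a(n)=0$ unless $n\le T^{1-\delta}$ and every prime factor of $n$ exceeds $T^\delta$. In particular, $a(n)\ll1$.

\begin{lemma}\label{fourth}
We have $\int_T^{2T}|R(t)|^4dt\ll T$.
\end{lemma}

\begin{proof}
Let $P(t)=\sum_pw(v_p)p^{-1/2-it}$. Fourier inversion and the multinomial theorem give
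\begin{equation}\label{RP}
R(t)=\int_{\mathbb R}\hat F(\xi)\sum_{0\le j\le1/\delta}\frac{8^{j/2}}{j!}P\Big(t-\frac{2\pi\xi}L\Big)^j d\xi .
\end{equation}
Apply Lemma \ref{local} with $X=T$ and $\hat h(v)=w(v)/v$. The higher prime powers contribute $O(1)$. So for $T/2\le t\le3T$ and any $k\ge1$,
\[
P(t)\ll1+\sum_\gamma(1+|x_\gamma|)^{-2}\le1+U_k(t).
\]
By Lemma \ref{moments}, every fixed moment of $P$ over $[T/2,3T]$ is $O(T)$. The range $|\xi|>T^{1/2}$ in \eqref{RP} contributes $O(1)$, because $\hat F$ decays rapidly and $|P|\le T$. Minkowski's inequality, applied to the remaining range, completes the proof.
\end{proof}

Let $Y_w$ be the sum of the points of a Poisson process on $(0,1)$ with intensity $8w(v)^2dv/v$. Put $C_w=\exp\big(8\int_0^1w(v)^2dv/v\big)$. For bounded continuous $g$ we then have
\[
C_w\,\mathbb E\,g(Y_w)=\sum_{j\ge0}\frac{8^j}{j!}\int g(v_1+\dots+v_j)\prod_{i\le j}w(v_i)^2\frac{dv_i}{v_i}.
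\]
Fix a smooth $\omega\ge0$ with support in $[1,2]$ and integral $1$.

\begin{lemma}\label{means}
As $T\to\infty$,
\begin{align*}
\frac1T\int\omega\Big(\frac tT\Big)|R(t)|^2dt&\to C_w\,\mathbb E\,F(Y_w)^2,\\
\frac1T\int\omega\Big(\frac tT\Big)|R(t)|^2\Phi(t)\,dt&\to C_w\Big(\frac{\hat\phi(0)}\alpha\,\mathbb E\,F(Y_w)^2\\
&\qquad\quad-2\sqrt8\int_0^2\hat\phi(u)w(\alpha u)\,\mathbb E\big[F(Y_w)F(Y_w+\alpha u)\big]du\Big).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{local}, uniformly for $T\le t\le2T$,
\[
\Phi(t)=\frac{\hat\phi(0)}\alpha-\frac2{\alpha L}\sum_n\frac{\Lambda(n)}{\sqrt n}\hat\phi\Big(\frac{v_n}\alpha\Big)\cos(t\log n)+o(1).
\]
Expand $|R|^2$. If $m'\le T^{1-\delta}$ and $mn\ne m'$, then $|\log(mn/m')|\gg T^{\delta-1}$. Such terms are negligible, since $\hat\omega$ decays rapidly. The diagonal terms give the sums
\[
\sum_m\frac{a(m)^2}m\qquad\text{and}\qquad
\frac2{\alpha L}\sum_{m,n}\Lambda(n)\hat\phi\Big(\frac{v_n}\alpha\Big)\frac{a(m)a(mn)}{mn}.
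\]
Terms in which $m$, or $mn$, is not squarefree contribute $O(LT^{-\delta})$. In the remaining terms $n$ is prime and $m$ is a product of at most $1/\delta$ distinct primes. By Mertens' theorem, the measure with mass $1/p$ at each $v_p$ converges weakly to $dv/v$ on compact subintervals of $(0,1)$. This gives both limits, after the substitution $v_n=\alpha u$.
\end{proof}

\subsection{Estimating the weighted mean}

\begin{proposition}\label{resonance}
Let $\alpha=3/8$. There is a $c>0$ such that, for all large $T$, the set $\mathcal G=\{t\in[T,2T]:\Phi(t)\le1.99\}$ has measure at least $cT$.
\end{proposition}

\begin{proof}
Let $\mathcal M(F,w)$ be the second limit in Lemma \ref{means} divided by the first. We begin by choosing $F$ and $w$ so that $\mathcal M(F,w)<1.98$.

As $w$ increases to $1$ on $(0,1)$, the variable $Y_w$ converges in law to a variable $Y$ with
\[
\mathbb E\,e^{-sY}=\exp\Big(-8\int_0^1\frac{1-e^{-s v}}v\,dv\Big)
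=C_0\,s^{-8}\exp\Big(-8\int_1^\infty\frac{e^{-sv}}v\,dv\Big),
\]
where $C_0>0$ is a constant. The last exponential is the Laplace transform of a unit mass at $0$ plus a signed measure on $[1,\infty)$. Hence the law of $Y$ on $[0,1)$ has a density proportional to $y^7$.

Next let $F$ tend boundedly and pointwise to $F_0(y)=26-25y$ on $[0,1)$. We find that $\mathcal M(F,w)$ comes arbitrarily close to
\[
\mathcal M_0=\frac{\hat\phi(0)}\alpha-2\sqrt8\int_0^2\hat\phi(u)\rho(\alpha u)\,du,
\]
where
\[
\rho(v)=\frac{\int_0^{1-v}y^7F_0(y)F_0(y+v)\,dy}{\int_0^1y^7F_0(y)^2dy}
=\frac{117(1-v)^8+225(1-v)^9-250(1-v)^{10}}{92}.
\]
Put $M_k=2\int_0^2\hat\phi(u)(1-\alpha u)^kdu$. By \eqref{phihat} and integration by parts,
\[
M_k=\frac{27}{20}E_k(\alpha)+\frac14E_k(2\alpha)+\frac25B_k .
\]
Here, with $(x)_j=x(x+1)\cdots(x+j-1)$,
\begin{align*}
E_k(b)&=\frac2{b(k+1)}-\frac{2\big(1-(1-b)^{k+2}\big)}{b^2(k+1)_2},\\
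B_k&=\frac4{3\alpha(k+1)}-\frac4{\alpha^3(k+1)_3}
+\frac{2\big(3-4(1-\alpha)^{k+4}+(1-2\alpha)^{k+4}\big)}{\alpha^4(k+1)_4}.
\end{align*}
Table \ref{values} gives these rational numbers to within $10^{-6}$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
$k$&$E_k(3/8)$&$E_k(3/4)$&$B_k$&$M_k$\\
\hline
8&0.436005&0.256790&0.343862&0.790349\\
\hline
9&0.404775&0.234343&0.315721&0.731321\\
\hline
10&0.377487&0.215488&0.291636&0.680134\\
\hline
\end{tabular}
\medskip
\caption{The integrals $M_k$ for $\alpha=3/8$}\label{values}
\end{table}

Since $\hat\phi(0)=209/120$, we obtain
\[
\mathcal M_0=\frac{209}{45}-\sqrt8\cdot\frac{117M_8+225M_9-250M_{10}}{92}=1.970\ldots.
\]
We may therefore fix $F$ and $w$ such that $\mathbb E\,F(Y_w)^2>0$ and $\mathcal M(F,w)<1.98$. As $\Phi\ge0$, Lemma \ref{means} gives
\[
T\ll\int\omega\Big(\frac tT\Big)|R(t)|^2\big(1.99-\Phi(t)\big)dt\ll\int_{\mathcal G}|R(t)|^2dt
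\]
for large $T$. By the Cauchy--Schwarz inequality and Lemma \ref{fourth}, the right side is $O(|\mathcal G|^{1/2}T^{1/2})$. Hence $|\mathcal G|\gg T$.
\end{proof}

\section{Evaluating the sums}

Direct summation of $A_X(t)$ and $W_X(t)$ with $X=T^{3/8}$ would be too slow. We first treat sums over integers and then pass to primes. Throughout, $T\le t<2T$.

\subsection{Sums over integers}

\begin{lemma}\label{integers}
Fix $C\ge1$. Let $0\le\sigma\le C$ and $j\in\{0,1\}$, and put $D_j(y)=\sum_{n\le y}n^{-\sigma-it}(\log n)^j$. After $O(T^{7/24+\eps})$ operations, any value $D_j(y)$ with $y\le T^{3/8}$ can be found to within $T^{-C}$ in $O(T^{1/12+\eps})$ further operations.
\end{lemma}

\begin{proof}
Let $Q=T^{7/24}$, and sum the terms with $n\le Q$ directly. Consider a dyadic range $M<n\le2M$ with $Q\le M\le T^{3/8}$, and put $\ell=M/Q\le T^{1/12}$. We shall cut this range into $O(Q)$ blocks of length $O(\ell)$ and compute all the block sums in $O(T^{7/24+\eps})$ operations. This suffices, because $D_j(y)$ is a stored cumulative sum plus $O(T^{1/12})$ further terms.

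\emph{The blocks.} Put $f(x)=-\frac t{2\pi}\log x$, $c_\nu(x)=f^{(\nu)}(x)/\nu!$ and $\kappa=T/M^3$. Then
\[
|c_2'(x)|=3|c_3(x)|\asymp\kappa\quad(M\le x\le2M),\qquad
\kappa\ell^3=T^{1/8},\qquad \kappa\ell^2\ge1 .
\]
Choose $\eta\in2^{\mathbb Z}$ with $\eta\asymp\kappa\ell$. Consecutive solutions of $c_2(x)\in\eta\mathbb Z$ in our range lie at distance $\asymp\ell$. Start a new block at an integer within $1$ of each solution, and sum the initial block directly. The first element $m$ of every other block satisfies
\begin{equation}\label{lattice}
c_2(m)\in\eta\mathbb Z+O(\kappa).
\end{equation}

Let $\ell_0\asymp\ell$ be a power of two that exceeds all the block lengths. Round $c_2(m)$ modulo $1$ to a multiple $b_2$ of $\ell_0^{-2}$, and round $c_3(m)$ to a multiple $b_3$ of $\ell_0^{-3}$. The set $\eta\mathbb Z$ has $\max(1,1/\eta)$ classes modulo $1$. By \eqref{lattice}, the number of possible values of $b_2$ is
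\[
\ll\Big(1+\frac1{\kappa\ell}\Big)\kappa\ell^2=\frac{T^{1/8}}\ell+\ell .
\]
There are $O(\kappa\ell^3)=O(T^{1/8})$ possible values of $b_3$.

\emph{The table.} Let $I=[k_0,k_0+|I|)$ run over the dyadic subintervals of $[0,\ell_0)$ with $|I|\ge1$. For each pair $(b_2,b_3)$ that occurs, each such $I$, each integer $0\le\nu\ll\log T$, and each residue $a$ modulo $|I|$, tabulate
\begin{equation}\label{table}
\sum_{k\in I}\Big(\frac{k-k_0}{|I|}\Big)^\nu e\Big(\frac{ak}{|I|}+b_2k^2+b_3k^3\Big).
\end{equation}
One fast Fourier transform of length $|I|$ handles all $a$ at once, and the lengths $|I|$ add up to $O(\ell\log T)$. The whole table therefore costs
\[
\ll T^\eps\cdot\ell\cdot T^{1/8}\Big(\frac{T^{1/8}}\ell+\ell\Big)\le T^\eps\big(T^{1/4}+T^{7/24}\big)
\]
operations.

\emph{One block.} Write the elements of a block as $m+k$, and split the range of $k$ into $O(\log T)$ dyadic intervals $I$. For each $I$, choose $a$ so that $a/|I|$ is within $1/|I|$ of $c_1(m)$ modulo $1$. For integers $k\in I$ we have
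\[
e(f(m+k))=e\Big(\frac{ak}{|I|}+b_2k^2+b_3k^3\Big)e(r(k)),
\]
where
\[
r(k)=f(m)+\delta_1k+\delta_2k^2+\delta_3k^3+\sum_{\nu\ge4}c_\nu(m)k^\nu .
\]
The $\delta_\nu$ are real, with $|\delta_1|\le|I|^{-1}$, $|\delta_2|\le\ell_0^{-2}$ and $|\delta_3|\le\ell_0^{-3}$.

Put $k=k_0+|I|z$, with $z$ complex and $|z|\le2$. The sum over $\nu\ge4$ is $O(T/Q^4)=O(1)$, so $\Im r(k)=O(1)$. Hence $(m+k)^{-\sigma}(\log(m+k))^je(r(k))$ is holomorphic in $z$ and is $O(\log T)$ on this disc. On $[0,1]$ it is approximated, to within any fixed negative power of $T$, by its Taylor polynomial of degree $O(\log T)$. The coefficients are found by power series arithmetic in $(\log T)^{O(1)}$ operations. The block sum is thus a linear combination of $O(\log^2T)$ of the entries \eqref{table}, up to a negligible error.
\end{proof}

\subsection{Sums over primes}

\begin{proposition}\label{primes}
If $X=T^{3/8}$, then $A_X(t)$ and $W_X(t)$ can be computed to within $10^{-4}$ in $O(T^{7/24+\eps})$ operations.
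\end{proposition}

\begin{proof}
We first compute $\Psi(s)=\sum_{n\le X}\Lambda(n)n^{-s}$, for $s=\sigma+it$ with $0\le\sigma\ll1$, to within any fixed negative power of $T$. Let $Z=X^{1/3}=T^{1/8}$. Vaughan's identity reads
\[
\Lambda=\Lambda_{\le Z}+\mu_{\le Z}*\log-\mu_{\le Z}*\Lambda_{\le Z}*1+\Lambda_{>Z}*(\mu_{>Z}*1).
\]
The first term is summed directly. In the last term both factors are supported above $Z$, so both variables are at most $X/Z=T^{1/4}$. Sieving and storing cumulative sums evaluates this term in $O(T^{1/4+\eps})$ operations.

The two middle terms require $D_0(X/d)$ and $D_1(X/d)$ for $d\le Z^2$. For $d>Z$ these are read from cumulative sums up to $T^{1/4}$. For $d\le Z$ we use Lemma \ref{integers}, at a total cost of $O(T^{7/24+\eps}+T^{1/8+1/12+\eps})$.

It remains to insert the weights $V(u_n)/u_n$ and $1-u_n$, both of which vanish at $n=X$. Sum the terms with $n\le X^{1/2}$ directly. For the other terms, $z=e^{-u_n}$ satisfies $|z-\frac12|\le0.14$. Both weights are holomorphic for $0<\Re u<2$, and hence are holomorphic functions of $z$ on $|z-\frac12|\le0.35$. So they agree to within $1/T$ with polynomials in $z$ of degree $O(\log T)$, whose coefficients are $T^{O(1)}$.

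Since $z^\nu=n^{-\nu/\log X}$, we need only $O(\log T)$ values $\Psi(\frac12+\nu/\log X+it)$, each with its terms $n\le X^{1/2}$ removed. Finally, $\vartheta(t)$ is given by Stirling's formula.
\end{proof}

\section{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Take the test with exponent $3/8$. Proposition \ref{primes} gives (1), and Proposition \ref{criterion} gives (2). Propositions \ref{criterion} and \ref{resonance} together give (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{vegas}]
Run the algorithm at independent uniformly distributed $t\in[T,2T)$, generating binary digits as they are read. The expected number of trials is at most $1/c$. After a successful trial, set all unread digits to zero. The algorithm behaves identically on this rational input, so its answer is correct there as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
Correctness follows from Proposition \ref{criterion}, and direct summation gives the running time. Fix $\alpha$, let $\lambda$ be large, and put $k=\lfloor\alpha^2\lambda^2/40\rfloor$, so that $k\ge\lambda$.

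Suppose that $t$ is large and lies in the set defining $p(\lambda)$. Then $|x_\gamma|\ge\lambda/2$ for every $\gamma$, and hence
\[
\frac\lambda2\Big(\frac12+\frac{|x_\gamma|}k\Big)\le|x_\gamma| .
\]
If also $U_k(t)\le30k$, then
\[
\Phi(t)\le2\sum_\gamma\frac1{\pi^2\alpha^2x_\gamma^2}\le\frac{8U_k(t)}{\pi^2\alpha^2\lambda^2}\le\frac6{\pi^2},
\]
so the test returns $N(t)$. By Lemma \ref{moments}, this happens on a set of lower density at least $p(\lambda)-2(C/k)^k$. Since $k\log(k/C)\gg_\alpha\lambda^2\log\lambda$, hypothesis \eqref{G} provides a $\lambda$ for which this is positive.

Conversely, suppose that the test returns a value at $t$. The interval \eqref{window} then has length less than $2$, so \eqref{W} gives $\sum_\gamma K(\alpha x_\gamma)<2$. As $3K(\frac14)=24/\pi^2>2$, at most two of the $x_\gamma$ lie in $[-\frac1{4\alpha},\frac1{4\alpha}]$. One of the three open thirds of this interval therefore contains none of them.

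It follows that, for large $t$, one of the heights $t+j\pi/(3\alpha L)$ with $j\in\{-1,0,1\}$ lies in the set defining $p(\frac1{13\alpha})$. So if the test returns a value on a set of lower density $d>0$, then $p(\frac1{13\alpha})\ge d/3$. Since $p$ is non-increasing, letting $\alpha\to0$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{RH}
\emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198 (2026).

\bibitem{BW}
C. Bellotti and P.-J. Wong, \emph{Counting zeros of Artin $L$-functions}, arXiv:2606.31441 (2026).

\bibitem{BHK}
A. R. Booker, G. A. Hiary and J. P. Keating, \emph{Detecting squarefree numbers}, Duke Math. J. \textbf{164} (2015), 235--275.

\bibitem{BMN}
H. M. Bui, M. B. Milinovich and N. Ng, \emph{A note on the gaps between consecutive zeros of the Riemann zeta-function}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4167--4175.

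\bibitem{CCM}
E. Carneiro, V. Chandee and M. B. Milinovich, \emph{Bounding $S(t)$ and $S_1(t)$ on the Riemann hypothesis}, Math. Ann. \textbf{356} (2013), 939--968.

\bibitem{CGG}
J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{A note on gaps between zeros of the zeta function}, Bull. London Math. Soc. \textbf{16} (1984), 421--424.

\bibitem{GG}
D. A. Goldston and S. M. Gonek, \emph{A note on $S(t)$ and the zeros of the Riemann zeta-function}, Bull. London Math. Soc. \textbf{39} (2007), 482--486.

\bibitem{HSW}
E. Hasanalizade, Q. Shen and P.-J. Wong, \emph{Counting zeros of the Riemann zeta function}, J. Number Theory \textbf{235} (2022), 219--241.

\bibitem{Hi}
G. A. Hiary, \emph{Fast methods to compute the Riemann zeta function}, Ann. of Math. (2) \textbf{174} (2011), 891--946.

\bibitem{MO}
H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta function}, in Topics in Classical Number Theory (Budapest, 1981), North-Holland, 1984, 1079--1106.

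\bibitem{Pi}
J. Pintz, \emph{A consequence of the classical Lindel\"of Hypothesis for the density of zeros of general Dirichlet series}, arXiv:2611.34587 (2026).

\bibitem{Sc}
A. Sch\"onhage, \emph{Numerik analytischer Funktionen und Komplexit\"at}, Jahresber. Deutsch. Math.-Verein. \textbf{92} (1990), 1--20.

\bibitem{Se}
A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

\bibitem{Tu}
A. M. Turing, \emph{Some calculations of the Riemann zeta-function}, Proc. London Math. Soc. (3) \textbf{3} (1953), 99--117.

\bibitem{Va}
J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.

\bibitem{Wi}
H. Widom, \emph{The asymptotics of a continuous analogue of orthogonal polynomials}, J. Approx. Theory \textbf{77} (1994), 51--64.

\end{thebibliography}

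\end{document}
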